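# Fidelity limits of blind quantum source coding below the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best average fidelity with which unknown pure letter states can be compressed below their von Neumann entropy. Hayashi found its decay exponent for an encoder who is told the letters. We find the exponent for an encoder who is not. It has a regularized formula for every source, and a single-letter formula near the entropy for a class containing every qubit source with three or more letters. A Gram matrix condition decides when the two exponents agree. They always agree for two letters, whereas a three-letter source with the same density operator can have twice the exponent. We also give a code that raises the theoretical fidelity of the three-qubit to two-qubit compression of Mitsumori *et al.* from 0.9652 to 0.9715. No code can exceed 0.9720.

## Introduction

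Source coding represents a message with as few symbols as possible. For a classical source the Shannon entropy is a sharp threshold. Below it, the probability of recovering the message falls exponentially with the length of the message, at a rate fixed by the letter probabilities.

A quantum source emits letter states $|\psi_i\rangle$ with probabilities $p_i>0$. We take finitely many distinct letters spanning a $d$-dimensional space, and write $\psi_i=|\psi_i\rangle\langle\psi_i|$ and $\rho=\sum_ip_i\psi_i$. The threshold is now the von Neumann entropy $S(\rho)$ [1,2], and there are two coding problems. In *visible* coding Alice is told which letters were emitted. In *blind* coding she has only the states, and must apply one quantum operation to them all.

Let $F_n(M)$ be the best average fidelity for sending blocks of $n$ letters blindly through an $M$-dimensional noiseless channel, with arbitrary encoding and decoding operations. Let $\eta=\eta_n(M)$ be the sum of the $M$ largest eigenvalues of $\rho^{\otimes n}$. The best visible fidelity is $\eta$, and [2–4]

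$$\eta^2\le F_n(M)\le\eta .\tag{1}$$

At $R$ qubits per letter, Hayashi [4] showed that $\eta$ decays with exponent

$$E_V(R)=\max_{0\le t\le1}\,[g_V(t)-tR],\qquad g_V(t)=-\log\|\rho\|_{1/(1-t)}=tS_{1/(1-t)}(\rho).\tag{2}$$

Here $\|\cdot\|_q$ is the Schatten norm, $S_s$ is the Rényi entropy, and logarithms are to base 2. For the blind exponent

$$E_B(R)=-\lim_{n\to\infty}\tfrac1n\log F_n(\lfloor2^{nR}\rfloor)$$

he obtained only $E_B\ge E_V$, and Eq. (1) adds $E_B\le2E_V$. More recently, Berta and Yao [5] found the exponent for entanglement fidelity, a different criterion that depends only on $\rho$. Kuroiwa [6] proved exponential decay for blind coding of mixed states. To our knowledge $E_B$ has not been determined, even for two non-orthogonal letters.

The question also matters for short blocks. The experiment of Mitsumori *et al.* [7] compressed three qubits into two, which is below the entropy unless the letters overlap strongly, and its protocols fall short of the upper bound in Eq. (1) even when they do. We first improve those protocols. We then derive $E_B$, decide when it equals $E_V$, and show that both ends of $E_V\le E_B\le2E_V$ are attained. All results are theoretical.

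## Quantum coding protocols

The source of Refs. [2,7] has two equally likely letters $\alpha|0\rangle\pm\beta|1\rangle$, with $0<\beta^2<1/2$. Labelling the signs by a bit string $\mathbf L$, the block states are

$$|B_{\mathbf L}\rangle=\sum_x(-1)^{\mathbf L\cdot x}\sqrt{w(x)}\,|x\rangle,\qquad w(x)=\alpha^{2(n-|x|)}\beta^{2|x|},$$

where $|x|$ is the Hamming weight. Let $T$ contain the $M$ most probable strings, so that $\eta=w(T)$. The best of the three protocols in Ref. [7], P₂, projects onto the span of $T$ and substitutes $|0\cdots0\rangle$ on failure. Its fidelity is $\eta^2+(1-\eta)\alpha^{2n}$.

Our protocol, P₄, uses the fact that translating $x$ by a fixed string preserves all relative signs. The link between such translations and convolutions is known from the theory of reference frames [8]. Alice chooses a distribution $r(z)$ on strings and applies the Kraus operators

$$K_z=\sum_{y\in T}\sqrt{\frac{r(z)w(y)}{m(y\oplus z)}}\;|y\rangle\langle y\oplus z|,\qquad m(x)=\sum_{y\in T}w(y)\,r(x\oplus y),$$

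for $r(z)>0$. The sum $\sum_zK_z^\dagger K_z$ projects onto the strings with $m(x)>0$, and Alice may treat any other strings as she likes. She discards $z$, and Bob embeds the span of $T$ in the block space as before.

We have $\langle B_{\mathbf L}|K_z|B_{\mathbf L}\rangle=\pm\sqrt{r(z)}\,c_z$, where $c_z=\sum_{y\in T}w(y)\sqrt{w(y\oplus z)/m(y\oplus z)}$. Every block therefore has fidelity

$$F\ge\sum_zr(z)c_z^2\ge\Big(\sum_zr(z)c_z\Big)^2=\Big(\sum_x\sqrt{w(x)m(x)}\Big)^2.\tag{3}$$

For $n=3$ and $M=4$, give probability $u$ to each string $z$ of weight two and $1-3u$ to $z=000$. Then

$$\sqrt F\ge\alpha^6\sqrt{1-3u}+3\alpha^4\beta^2\big(\sqrt{1-u}+\sqrt u\big)+\alpha^2\beta^4\sqrt{3u}.$$

At $\alpha^2=0.9$ and $u=0.011$ the right side exceeds $0.98565$. Hence

$$0.9715\le F_3(4)\le0.9720,$$

compared with $0.9652$ for P₂. The distance to the upper bound is reduced more than thirteenfold.

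For long blocks the remaining gap closes. Fix $0<\delta<b=\beta^2$, and let $T$ consist of the strings of weight at most $\delta n$. As $\delta$ varies, the rate takes every value in $(0,S(\rho))$.

**Result 1.** *For these channel dimensions, P₄ attains fidelity $(1-o(1))\eta$. It is thus asymptotically optimal, even among visible codes.*

To prove this, put $\theta_0=(b-\delta)/(1-2\delta)\in(0,b)$ and define $c>0$ by

$$c^2(1-2\delta)^2=b(1-b)-\theta_0(1-\theta_0).$$

Generate $z$ by drawing a standard normal $\xi$ and setting each bit to 1 independently with probability $\theta_0+c\xi/\sqrt n$, clipped to $[0,1]$. Then $m/\eta$ is the law of $y\oplus z$, where $y$ is drawn from $w$ conditioned on $T$.

Each step down in $|y|$ multiplies its probability by at most $\delta(1-b)/[(1-\delta)b]<1$. So $j=\lfloor\delta n\rfloor-|y|$ is bounded in probability. For fixed $j$ and $\xi$, the weight $|y\oplus z|$ is a sum of two independent binomial variables. Its mean is $nb+c(1-2\delta)\xi\sqrt n+O(1)$ and its variance is $n\theta_0(1-\theta_0)(1+o(1))$.

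The local central limit theorem and Fatou's lemma now give, for every real $v$,

$$\liminf_n\sqrt n\,\Pr\big(|y\oplus z|=\lfloor nb+v\sqrt n\rfloor\big)\ge\varphi(v),$$

where $\varphi$ is the centred normal density of variance $b(1-b)$. The weight under $w$ has the same local limit $\varphi$. Both distributions are permutation invariant, so Fatou's lemma gives $\liminf\sum_x\sqrt{w(x)m(x)/\eta}\ge\int\varphi=1$. Equation (3) completes the proof.

## Fidelity exponent

We turn to arbitrary sources. For an operator $K$ on the block space define

$$Q(K)=\sum_{\mathbf L}p_{\mathbf L}\,|\langle\psi_{\mathbf L}|K|\psi_{\mathbf L}\rangle|^2,$$

where $\mathbf L$ runs over blocks of letters. For a family $\mathcal K=(K_k)$ put $Q(\mathcal K)=\sum_kQ(K_k)$, and call the family *admissible* if $\sum_kK_k^\dagger K_k\le1$. The function $\sqrt Q$ obeys the triangle inequality. A code with encoding operators $\mathcal E=(E_k)$ and decoding operators $(D_j)$ has fidelity $Q(\mathcal C)$, where $\mathcal C=(D_jE_k)$.

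Two facts about a projector $\Pi$ will be useful.

(a) If $\operatorname{rank}\Pi\le M$ and $\mathcal K$ is admissible, then $Q(\Pi\mathcal K)\le F_n(M)$. Indeed, $\Pi\mathcal K$ can be completed to an encoder into the range of $\Pi$.

(b) If $\sum_kK_k\psi_{\mathbf L}K_k^\dagger\le\Delta$ for all $\mathbf L$, then $Q(\Pi\mathcal K)\le\operatorname{Tr}(\Pi\rho^{\otimes n}\Pi\Delta)$. For a code we may take $\Delta=\sum_jD_jD_j^\dagger$, which has trace $M$.

For $0\le t\le1$ define

$$N_t^{(n)}=\sup\{Q(W\mathcal K):\ \|W\|_{2/t}\le1,\ \mathcal K\text{ admissible}\},$$

so that $N_0^{(n)}=1$. The decoder and the channel dimension do not appear in this quantity.

**Result 2.** *For every source and every $R\ge0$, the limit $E_B(R)$ exists and*

$$E_B(R)=\max_{0\le t\le1}[g(t)-tR],\qquad g(t)=-\lim_n\tfrac1n\log N_t^{(n)}=\inf_n\big[-\tfrac1n\log N_t^{(n)}\big].\tag{4}$$

The main step is to show that, for $t>0$ and $l_*=\lceil n\log d\rceil$,

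$$\frac{N_t^{(n)}}{2(l_*+1)^2}\le\max_MM^{-t}F_n(M)\le\big[6+4\ln(2d^n)\big]N_t^{(n)}.\tag{5}$$

The upper bound must allow for non-isometric decoders, which can be strictly better than isometric ones [9]. We may assume $M\le d^n$ and regard the channel space as a subspace of the block space. Let $\Pi$ project onto the eigenvalues of $\Delta=\sum_jD_jD_j^\dagger$ that exceed 1. Its rank is at most $M$, so $Q(\Pi\mathcal C)\le M^tN_t^{(n)}$.

For the remainder, set $X=\sum_j\xi_j(1-\Pi)D_j$ with independent standard normal $\xi_j$. Since $X$ has rank at most $M$,

$$Q((1-\Pi)\mathcal C)=\mathbb E\,Q(X\mathcal E)\le M^tN_t^{(n)}\,\mathbb E\|X\|_\infty^2.$$

The coefficients $A_j=(1-\Pi)D_j$ satisfy both $\sum_jA_jA_j^\dagger\le1$ and $\sum_jA_j^\dagger A_j\le1$. Under these conditions the matrix Gaussian series bound [10] states that $\Pr(\|X\|_\infty\ge u)\le2d^ne^{-u^2/2}$. Integration gives $\mathbb E\|X\|_\infty^2\le2+2\ln(2d^n)$. The upper bound follows from $Q(\mathcal C)\le2Q(\Pi\mathcal C)+2Q((1-\Pi)\mathcal C)$.

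For the lower bound, absorb a unitary into $\mathcal K$ so that $W\ge0$. For $0\le l<l_*$, let $\Pi_l$ project onto the eigenvalues of $W^{2/t}$ in $(2^{-l-1},2^{-l}]$, and let $\Pi_{l_*}$ project onto the rest. Then $\operatorname{rank}\Pi_l\le2^{l+1}$, and $W=\sum_l2^{-lt/2}\Pi_lV_l$ with contractions $V_l$. Fact (a) gives

$$\sqrt{Q(W\mathcal K)}\le\sum_{l=0}^{l_*}\sqrt{2^{-lt}F_n(2^{l+1})},$$

which proves Eq. (5).

Codes can be used side by side, so $F_{n+n'}(MM')\ge F_n(M)F_{n'}(M')$. By Fekete's lemma $E_B$ exists, and $F_n(M)\le2^{-nE_B(n^{-1}\log M)}$. Time sharing makes $E_B$ convex and non-increasing. Also $F_n(1)=\|\rho\|_\infty^n$, so $E_B(R)\ge E_V(R)\ge E_B(0)-R$. The slopes of $E_B$ therefore lie in $[-1,0]$.

It follows that $\max_MM^{-t}F_n(M)$ decays with exponent $\min_R[E_B(R)+tR]$. By Eq. (5),

$$g(t)=\min_{R\ge0}[E_B(R)+tR].\tag{6}$$

Convex duality now gives Eq. (4). The limit defining $g$ is an infimum because $N_t^{(n)}$ is supermultiplicative in $n$.

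## Blind and visible coding

We can decide whether $E_B=E_V$ without evaluating this limit. Let $k_0$ be the multiplicity of the largest eigenvalue of $\rho$; typically $k_0=1$. For $\log k_0<R<S(\rho)$ there is a unique $s>1$ with

$$S(\rho^s/Z_s)=R,\qquad Z_s=\operatorname{Tr}\rho^s.$$

Put $t=1-1/s$. Differentiation gives $g_V'(t)=R$, so this $t$ attains the maximum in Eq. (2). Let $G_{ij}=\sqrt{p_ip_j}\langle\psi_i|\psi_j\rangle$ be the weighted Gram matrix, and let $\circ$ denote the entrywise product.

**Result 3.** *For $\log k_0<R<S(\rho)$ the following are equivalent:*

1. *$E_B(R)=E_V(R)$.*
2. *Some channel takes every $|\psi_i\rangle$ to the pure state proportional to $\rho^{(s-1)/2}|\psi_i\rangle$.*
3. *$G=H\circ G^s$ for some positive semidefinite matrix $H$.*

Write $W_s=\rho^{(s-1)/2}$. The Gram matrix of the vectors $\sqrt{p_i}\,W_s|\psi_i\rangle$ is the matrix power $G^s$. The equivalence of 2 and 3 is then the standard condition for a deterministic transformation between sets of pure states [11].

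Let $\gamma_s$ be the maximum of $Q(W_s\mathcal K)$ over admissible families on one letter. Then

$$\gamma_s\le\sum_ip_i\langle\psi_i|W_s^2|\psi_i\rangle=Z_s,$$

with equality exactly when statement 2 holds. Semidefinite duality [12] gives

$$\gamma_s=\min\{\operatorname{Tr}Y:\ Y\otimes1\ge\Omega_s\},\qquad\Omega_s=\sum_ip_i\,\psi_i^{\mathsf T}\otimes W_s\psi_iW_s.$$

Since $\Omega_s\ge0$, tensor powers of a feasible $Y$ remain feasible. Hence $Q(W_s^{\otimes n}\mathcal K)\le\gamma_s^n$ for every admissible family on $n$ letters.

Now take any code, and let $\Pi$ project onto the eigenvalues of $\rho^{\otimes n}$ that are at least $\lambda$. We can write $\Pi=\lambda^{(1-s)/2}W_s^{\otimes n}V$ with $V$ a contraction, so $Q(\Pi\mathcal C)\le\lambda^{1-s}\gamma_s^n$. Fact (b) gives $Q((1-\Pi)\mathcal C)\le\lambda M$. Choosing $\lambda^s=\gamma_s^n/M$, we obtain

$$F_n(M)\le4M^t\gamma_s^{n/s},\qquad E_B(R)\ge E_V(R)+\frac1s\log\frac{Z_s}{\gamma_s}.\tag{7}$$

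Thus 1 implies 2.

Conversely, suppose $\gamma_s=Z_s$. The choice $W=W_s/Z_s^{t/2}$ has $\|W\|_{2/t}=1$ and gives $N_t^{(1)}\ge Z_s^{1/s}$. Hence $g(t)\le g_V(t)$. By Eq. (6), $g$ is concave and $g\ge g_V$ everywhere. A supporting line of $g$ at $t$ therefore lies above $g_V$ and touches it there, so it has slope $R$. Consequently $t$ attains the maximum in Eq. (4), and $E_B(R)=g_V(t)-tR=E_V(R)$. This proves Result 3.

*Every two-letter source has $E_B=E_V$ at all rates.* If $\rho$ is maximally mixed, time sharing between the rates $0$ and $\log d$ shows this, for any number of letters. Otherwise $k_0=1$ and we check statement 3. If $G$ is diagonal, we take $H$ diagonal. If not, put $H_{ij}=G_{ij}/(G^s)_{ij}$. This matrix is positive semidefinite exactly when

$$\frac{|(G^s)_{12}|^2}{\det G^s}\ge\frac{|G_{12}|^2}{\det G}.$$

The left side is a constant times $(\kappa^{s/2}-\kappa^{-s/2})^2$, where $\kappa>1$ is the ratio of the eigenvalues of $G$. It increases with $s$, as required.

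Call a source *rigid* if the only operators having every letter as an eigenvector are multiples of the identity. This holds whenever some $d+1$ letters are in general position, and in particular for any three distinct qubit states.

*A rigid source has $E_B>E_V$ throughout $\log k_0<R<S(\rho)$.* Indeed, under statement 2 each Kraus operator $K$ of the channel makes every letter an eigenvector of $W_s^{-1}K$. Hence $K\propto W_s$, and trace preservation forces $\rho$ to be maximally mixed, in which case the interval is empty.

This settles the comparison for qubit sources spanning the qubit. At any rate $0<R<S(\rho)$, the two exponents agree if and only if there are two letters or $\rho$ is maximally mixed.

## Rigid sources

For rigid sources we can remove the regularization near the entropy. Define, on a single letter,

$$\nu_t=\max_{\|K\|_{2/t}\le1}\ \sum_ip_i|\langle\psi_i|K|\psi_i\rangle|^2.$$

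**Result 4.** *Let the source be rigid, with $\rho$ not maximally mixed. There is $t_0>0$ such that*

$$F_n(M)\le M^t\nu_t^n\qquad\text{for all }n,\ M\text{ and }0\le t\le t_0.\tag{8}$$

*For every $R\ge R_c$, where $R_c=S_{2/(2-t_0)}(\rho)<S(\rho)$,*

$$E_B(R)=\max_{0\le t\le1}[-\log\nu_t-tR].\tag{9}$$

We first examine the maximizer for one letter, and then pass to blocks by induction.

Let $K_t$ attain $\nu_t$, with its phase chosen so that $\operatorname{Tr}\rho K_t\ge0$. Since $d^{-t}\le\nu_t\le1$, every limit point of $K_t$ as $t\to0$ is a contraction with $Q=1$. It has every letter as an eigenvector, so rigidity gives $K_t\to1$.

For small $t>0$ write $K_t=U\tau^{t/2}$, with $U$ unitary and $\tau$ an invertible density operator. Stationarity of $Q(K)/\|K\|_{2/t}^2$ reads

$$\sum_ip_i\,\overline{\langle\psi_i|K_t|\psi_i\rangle}\;\psi_i=\nu_t\,\tau K_t^{-1}.\tag{10}$$

In particular, $\tau\to\rho$ as $t\to0$. Put $q=2/(1+t)$ and

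$$\tilde Q_n(A)=Q\big(A(\tau^{-1/2})^{\otimes n}\big),\qquad A_0=U\tau^{1/q},\qquad\ell(A)=\operatorname{Tr}(\tau^{1/2}K_t^{-1}A).$$

Then $\|A_0\|_q=\ell(A_0)=1$. Because $\tau^{1/2}K_t^{-1}=\tau^{1-1/q}U^\dagger$, Hölder's inequality gives $|\ell(A)|\le\|A\|_q$.

Equation (10) implies $\tilde Q_1(A)=\nu_t|\ell(A)|^2+\tilde Q_1(A-\ell(A)A_0)$. Diagonalizing the last form, we obtain

$$\tilde Q_1(A)=\nu_t|\ell(A)|^2+\sum_a\mu_a|\operatorname{Tr}U_a^\dagger A|^2.\tag{11}$$

Here $\mu_a>0$, the $U_a$ are Hilbert–Schmidt orthonormal, and $\operatorname{Tr}U_a^\dagger A_0=0$.

As $t\to0$, the sum in Eq. (11) tends to the form $Q(A\rho^{-1/2})-|\operatorname{Tr}\rho^{1/2}A|^2$. By Cauchy–Schwarz, $Q(A\rho^{-1/2})\le\|A\|_2^2$, and rigidity allows equality only for $A\propto\rho^{1/2}$. The limiting form therefore has largest eigenvalue below 1. So we can choose $t_0>0$ such that

$$d^{4t}\max_a\mu_a\le(q-1)\nu_t\qquad(0<t\le t_0).\tag{12}$$

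We claim that for these $t$, and every operator $A$ on $n$ letters,

$$\tilde Q_n(A)\le\nu_t^n\|A\|_q^2.\tag{13}$$

The case $n=0$ is trivial. The induction uses uniform convexity, in the manner of proofs of matrix hypercontractivity [13]. Split off the first letter and define

$$A'=(\ell\otimes\mathrm{id})(A),\qquad B=A-A_0\otimes A',\qquad B_a=\operatorname{Tr}_1[(U_a^\dagger\otimes1)B].$$

The form $\tilde Q_n$ is the tensor product of $\tilde Q_1$ and $\tilde Q_{n-1}$. Equation (11) and the induction hypothesis give

$$\tilde Q_n(A)=\nu_t\tilde Q_{n-1}(A')+\sum_a\mu_a\tilde Q_{n-1}(B_a)\le\nu_t^{n-1}\Big(\nu_t\|A'\|_q^2+\sum_a\mu_a\|B_a\|_q^2\Big).$$

The map $B\mapsto\bigoplus_aB_a$ has norm at most 1 for the Hilbert–Schmidt norm, and at most $d^2$ for the trace norm. By Riesz–Thorin interpolation its norm is at most $d^{2t}$ for the Schatten $q$-norm. Since $q\le2$, it follows that $\sum_a\|B_a\|_q^2\le d^{4t}\|B\|_q^2$. Using Eq. (12),

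$$\tilde Q_n(A)\le\nu_t^n\big(\|A'\|_q^2+(q-1)\|B\|_q^2\big).\tag{14}$$

The Ball–Carlen–Lieb inequality [14] gives, for $1\le q\le2$,

$$\tfrac12\big(\|X+Y\|_q^2+\|X-Y\|_q^2\big)\ge\|X\|_q^2+(q-1)\|Y\|_q^2.$$

Hence the function $f(u)=\|A_0\otimes A'+uB\|_q^2-(q-1)u^2\|B\|_q^2$ is convex.

Let $\ell'$ be a functional of norm one with $\ell'(A')=\|A'\|_q$. Then $\ell\otimes\ell'$ has norm one and annihilates $B$, so $\|A_0\otimes A'+uB\|_q\ge\|A'\|_q$ for all $u$. The right derivative of $f$ at $0$ is therefore non-negative, and $f(1)\ge f(0)$. This says that the bracket in Eq. (14) is at most $\|A\|_q^2$, which proves Eq. (13).

Every Kraus operator $C$ of a code has rank at most $M$, and $\|A\|_q^2\le M^t\|A\|_2^2$ for $A$ of such rank. Apply Eq. (13) to $A=C(\tau^{1/2})^{\otimes n}$ and sum over $C$. Since $\sum C^\dagger C=1$, we obtain Eq. (8).

Thus $g(t)\ge-\log\nu_t$ for $t\le t_0$. The reverse inequality holds for every $t$, because $N_t^{(1)}\ge\nu_t$. Moreover $Q(K)\ge|\operatorname{Tr}\rho K|^2$, so Hölder duality gives

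$$g(t)\le-\log\nu_t\le2g_V(t/2)=tS_{2/(2-t)}(\rho).\tag{15}$$

For $R\ge R_c$ and $t\ge t_0$ the right side is at most $tR$. Such $t$ cannot improve on $t=0$ in either Eq. (4) or Eq. (9), and Result 4 follows.

As an example, take the three equally likely letters

$$\alpha|0\rangle+e^{2\pi ij/3}\beta|1\rangle,\qquad j=0,1,2.$$

Their density operator is the same as that of the source of Ref. [7]. Choose $K_t=\tau^{t/2}$ with $\tau\propto\rho^{2/(2-t)}$. All three letters give this operator the expectation $\|\rho\|_{2/(2-t)}$, so it satisfies Eq. (10) with $\nu_t$ replaced by $Q(K_t)=\|\rho\|_{2/(2-t)}^2$.

The derivation of Eq. (8) used only that equation, the normalization of $K_t$, and $K_t\to1$. Equality therefore holds throughout Eq. (15) for small $t$. Substituting $t/2$ for the variable in Eq. (2) gives

$$E_B(R)=2E_V(R)\qquad\text{on an interval }R_c\le R<S(\rho).\tag{16}$$

*Neither the regularization in Eq. (4) nor the restriction on rates in Eq. (9) can be dropped.* Consider the letters

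$$\sqrt{1-\epsilon}\,|x,h\rangle\pm\sqrt\epsilon\,|y\rangle,$$

where all the vectors $|x,h\rangle$ and $|y\rangle$ are mutually orthonormal. The sign is uniform, and $h$ is independently uniform over $\lceil\epsilon^{-3}\rceil$ values. The bits $x,y$ have joint probability $P(x,y)=3/8$ if they are equal and $1/8$ otherwise.

This source is rigid. An operator with all letters as eigenvectors preserves each plane spanned by $|x,h\rangle$ and $|y\rangle$. Intersecting these planes shows that it is diagonal, and the letters force its eigenvalues to be equal.

Take $t=1/2$, let $\|W\|_4\le1$, and let $\Pi$ project onto the span of the $|y\rangle$. Fact (b) with $\Delta=WW^\dagger$ gives

$$Q((1-\Pi)W\mathcal K)\le\|(1-\Pi)\rho(1-\Pi)\|_2\le\epsilon^{3/2}.$$

Given $x$ and $y$, the average input is $\epsilon|y\rangle\langle y|$ plus $1-\epsilon$ times a state depending only on $x$. With $\omega_x=\sum_yP(x,y)|y\rangle\langle y|$ and $X=\Pi WW^\dagger\Pi$, we therefore have

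$$Q(\Pi W\mathcal K)\le\epsilon\sum_x\|\omega_x^{1/2}X\omega_x^{1/2}\|_\infty+\epsilon^2.$$

Put $v=\det X$, regarding $X$ as a $2\times2$ matrix. The two matrices in the sum each have determinant $3v/64$, and their traces add to $\frac12\operatorname{Tr}X$. At fixed determinant the larger eigenvalue is concave in the trace. Since $(\operatorname{Tr}X)^2\le1+2v$, the sum is at most

$$\tfrac14\big(\sqrt{1+2v}+\sqrt{1-v}\big)\le\tfrac38\sqrt2,$$

where the last step is Cauchy–Schwarz. As $\epsilon\to0$, we conclude that $(N_{1/2}^{(1)})^4\le(3\epsilon/8)^4\,(4+o(1))$.

On four letters use the operators $|y(x)\rangle\langle x,h|$, where $y(x)=0000$ if $|x|\le1$ and $y(x)=x$ otherwise. The word $0000$ collects $7/3$ times the weight of each of the other eleven output words. Taking $W^2$ diagonal and proportional to these weights gives

$$N_{1/2}^{(4)}\ge\big[3\epsilon(1-\epsilon)/8\big]^4\sqrt{49/9+11}.$$

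The square root exceeds 4. For small $\epsilon$, therefore, $g(1/2)<-\log N_{1/2}^{(1)}\le-\log\nu_{1/2}$. At a rate attaining the minimum in Eq. (6) for $t=1/2$, both single-letter expressions strictly exceed $E_B$.

## Discussion

The visible fidelity depends only on the density operator of the source. The blind fidelity depends on the letters themselves, even in its exponent. For the two letters of Ref. [7], protocol P₄ asymptotically matches an encoder who knows the message. For three letters with the same density operator, the exponent doubles near the entropy, and no code improves on the exponent of simple projection.

Several questions remain. We have no single-letter formula valid for all sources and rates, and our last example rules out the obvious one. Result 3 does not cover rates $R\le\log k_0$ when the largest eigenvalue is degenerate. The optimum for three qubits compressed into two is located only to within $5\times10^{-4}$. Protocol P₄ for that case has four Kraus operators and leaves Bob's decoder unchanged, so it is a natural candidate for a further experiment.

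## References

[1] B. Schumacher, Phys. Rev. A **51**, 2738 (1995).

[2] R. Jozsa and B. Schumacher, J. Mod. Opt. **41**, 2343 (1994).

[3] H. Barnum, C. A. Fuchs, R. Jozsa and B. Schumacher, Phys. Rev. A **54**, 4707 (1996).

[4] M. Hayashi, Phys. Rev. A **66**, 032321 (2002), quant-ph/0202002. See Theorem 2 for the exponents and Sec. V for the bound by $\eta$.

[5] M. Berta and Y. Yao, arXiv:2505.06050.

[6] K. Kuroiwa, arXiv:2609.38328.

[7] Y. Mitsumori, J. A. Vaccaro, S. M. Barnett, E. Andersson, A. Hasegawa, M. Takeoka and M. Sasaki, quant-ph/0304036.

[8] G. Gour and R. W. Spekkens, New J. Phys. **10**, 033023 (2008); I. Marvian and R. W. Spekkens, arXiv:1104.0018.

[9] H. Cha, C.-Y. Park and J. Lee, arXiv:2605.01258.

[10] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[11] A. Chefles, R. Jozsa and A. Winter, quant-ph/0307227, Theorem 2 and references therein.

[12] R. König, R. Renner and C. Schaffner, IEEE Trans. Inf. Theory **55**, 4337 (2009).

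[13] A. Ben-Aroya, O. Regev and R. de Wolf, arXiv:0705.3806; É. Ricard and Q. Xu, Ann. Probab. **44**, 867 (2016). Our step from Eq. (14) to Eq. (13) adapts the martingale convexity argument of Ricard and Xu.

[14] K. Ball, E. A. Carlen and E. H. Lieb, Invent. Math. **115**, 463 (1994).
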